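# Sharp limits on the performance of probabilistic programmable quantum processors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how large the program register of a probabilistic processor must be to reach a given probability of success $p$, making no assumption about how operations are encoded. For U(1) rotations of a qubit we prove that the Vidal–Masanes–Cirac processor is exactly optimal. For phase gates on a qudit with $n+1$ levels, the smallest program dimension is asymptotic to $n^n/[n!(1-p)^n]$ as $p\to1$. For arbitrary SU(2) rotations it is asymptotic to $9/[2(1-p)^3]$. Thus probabilistic storage and retrieval is asymptotically optimal for qubits, including the leading constant. Finally, for SU($d$) rotations with $1/d^2\ll p\ll1$, we show that the shortest program has $(1+o(1))\,pd^2\log_2(1/p)$ qubits.

## I. Introduction

A single classical computer can carry out many tasks, because the choice of task is part of its input. A programmable quantum processor works in the same way. It is a fixed device with a data register and a program register, and the state of the program selects the operation applied to the data.

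Nielsen and Chuang showed that no finite program register allows every unitary operation to be performed with certainty [1]. Every unitary can, however, be performed exactly if the processor is allowed to fail and to announce its failures. The basic question is then how the best probability of success $p$ depends on the dimension $M$ of the program space [2].

Vidal, Masanes and Cirac (VMC) performed U(1) rotations of a qubit with $p=1-1/M$, for $M$ a power of two [3]. They proved this optimal for $M=2$ and left the optimality of their encoding open for larger programs. Hillery, Ziman and Bužek extended the scheme to phase gates on qudits and to general rotations [4]. They showed that $K$ conditional loops, each using two newly prepared program qudits, implement any SU($d$) rotation with probability $1-(1-1/d^2)^K$.

Port-based teleportation gives universal processors that need no such feedback [5]. Sedlák, Bisio and Ziman found the optimal way to store and retrieve a rotation from $N$ uses of it [6] (see [7] for qubit phase gates). Their processor has $p=N/(N+d^2-1)$ and $M=\binom{N+d^2-1}{N}$. A program need not be prepared from uses of the rotation, so this does not show that $M$ is minimal. They conjectured that the scaling $M\propto(1-p)^{-(d^2-1)}$ cannot be improved.

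Lower bounds can be obtained by counting a failure as an error and applying results on approximate processors [8–10]. For a family with $n$ parameters this gives $M\ge(1-p)^{-n/2+o(1)}$. The method cannot go further, because approximate processors attain that exponent [9,10].

Here we derive lower bounds that use the exactness of the successful branch. Write
$$\omega(p)=\frac{p}{1-p}$$
for the odds of success. Let $M_{\min}(p)$ be the smallest program dimension with which every operation of a given family can be performed with probability at least $p$. We first prove that $p=1-1/M$ is optimal for U(1). We then show that
$$\frac{[n\omega(p)]^n}{n!}\;\le\; M_{\min}(p)\;\le\;\frac1{n!}\prod_{k=2}^{n+1}[n\omega(p)+k] \tag{1.1}$$
for phase gates on a qudit ($n=d-1$) and for all rotations of a qubit ($n=3$). The ratio of the two sides tends to one as $p\to1$. Last, we find the optimal program length for SU($d$) at small $p$. The upper bounds come from the construction of [6] and its analogue for phase gates. The lower bounds are the contribution of this paper.

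## II. Phase rotations of qubits

We first describe a general processor. The data space is $\mathbb C^d$, and the program space $\mathcal H_p$ has dimension $M$. Ancillas, intermediate measurements and conditional gates are allowed, but everything that depends on the desired operation $U$ must be contained in the program. Stacking the Kraus operators of the successful outcomes gives a contraction
$$T=\sum_{j,k=0}^{d-1}|j\rangle\langle k|\otimes T_{jk}:\ \mathbb C^d\otimes\mathcal H_p\to\mathbb C^d\otimes W ,$$
where $W$ is finite dimensional.

A vector $\xi$ is a program for $U$ if $T(\psi\otimes\xi)\in U\psi\otimes W$ for every $\psi$. By linearity, this means that there is a vector $a\in W$ with
$$T_{jk}\xi=U_{jk}\,a\qquad\text{for all }j,k. \tag{2.1}$$
For a unit vector $\xi$ the probability of success is $\|a\|^2$. Mixed programs do not help, since every vector in the support of a mixed program must satisfy (2.1).

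Let $p(U)$ be the best probability of success for $U$, with $p(U)=0$ if there is no program. Let $\bar p$ be its Haar average over the group in question. Replacing $T$ by $tT$ multiplies $p(U)$ by $t^2$. In proving lower bounds we may therefore assume $\|T\|<1$ and let $t\to1$ at the end.

The processors with which we compare our bounds can be described together. Take either the diagonal unitaries or all of U($d$), and let $n+1$ be the number of entries that are not identically zero. Homogeneous polynomials of degree $N$ in these entries form a space of functions on the group of dimension $M_N=\binom{N+n}{n}$. Choose bases $\{f_m\}$ in degree $N$ and $\{g_l\}$ in degree $N-1$, orthonormal for the Haar measure, and set
$$\langle l|T_{jk}|m\rangle=\int \overline{f_m(U)}\,U_{jk}\,g_l(U)\,dU .$$
This $T$ is a contraction, because its transpose is the matrix of the isometry $\phi(U)\mapsto U^{T}\phi(U)$ on vector-valued polynomials. The vector $\xi=\sum_m f_m(U)|m\rangle$ satisfies (2.1) with $a=\sum_l g_l(U)|l\rangle$. Translation invariance of the two spaces gives $\|\xi\|^2=M_N$ and $\|a\|^2=M_{N-1}$. Hence
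$$M=\binom{N+n}{n},\qquad p(U)=\frac{N}{N+n}. \tag{2.2}$$
For U($d$) these are the values found in [6]. Taking $N=\lceil n\omega(p)\rceil$ gives the upper bound in (1.1).

We now turn to lower bounds. Consider two operators $A_1,A_2:L\to W$ of norm less than one, where $L$ is finite dimensional. For $z$ on the unit circle, let $P_z$ project onto
$$L_z=\ker(A_2-zA_1).$$
Define the odds operators before and after restriction to $L_z$ by
$$\Omega=\omega(A_1^\dagger A_1),\qquad \Omega_z=\omega(S_z),\qquad S_z=P_zA_1^\dagger A_1P_z .$$
We also put $D_i=(1-A_i^\dagger A_i)^{1/2}$ and $B_i=A_iD_i^{-1}$, so that $\Omega=B_1^\dagger B_1$. Throughout, $dz$ is the uniform probability measure on the circle.

Let $\xi(z):\mathbb C^m\to L_z$ be any bounded measurable family of linear maps. On $L^2(S^1;\mathbb C^m)$, let $Z$ be multiplication by $z$, and define $\Xi f=\int\xi(z)f(z)\,dz$. The relation $A_2\xi(z)=zA_1\xi(z)$ allows us to define
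$$R=A_1\Xi=A_2\Xi Z^\dagger,\qquad G_1=D_1\Xi,\qquad G_2=D_2\Xi Z^\dagger .$$
Then $R=B_1G_1=B_2G_2$. The positive operators $\sigma=R^\dagger R$ and $F_i=G_i^\dagger G_i$ have finite rank, and
$$\operatorname{Tr}\sigma=\int\operatorname{Tr}\,[\xi(z)^\dagger A_1^\dagger A_1\xi(z)]\,dz .$$
Since $\Xi^\dagger\Xi=\sigma+F_1$ and $Z\Xi^\dagger\Xi Z^\dagger=\sigma+F_2$, we have
$$\sigma=Z(\sigma+F_1)Z^\dagger-F_2 . \tag{2.3}$$

Let $Y$ be multiplication by $Y(z)=\xi(z)^\dagger D_1^2\xi(z)=\xi(z)^\dagger D_2^2\xi(z)$. Parseval's identity gives $\sum_{k\in\mathbb Z}\|G_iZ^{-k}f\|^2=\langle f|Y|f\rangle$. In other words, $\sum_{k\in\mathbb Z}Z^kF_iZ^{-k}=Y$ for $i=1,2$. The sums
$$\Gamma_1=\sum_{k\ge1}Z^kF_1Z^{-k},\qquad \Gamma_2=\sum_{k\ge1}Z^{-k}F_2Z^{k}$$
therefore converge strongly and lie between $0$ and $Y$.

Now iterate (2.3). The remainder $Z^k\sigma Z^{-k}$ tends strongly to zero, because $\sigma$ has finite rank and $Z^{-k}$ tends weakly to zero. We obtain
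$$\sigma=\Gamma_1+\Gamma_2-Y,\qquad\text{and hence}\qquad\sigma\le\Gamma_1\le Y. \tag{2.4}$$
This identity will be used with three different choices of $\xi(z)$.

The first choice is $\mathbb C^m=L$ and $\xi(z)=(1-S_z)^{-1/2}P_z$. Then $Y(z)=P_z$, so $\sigma\le1$. The rank of $\sigma$ is at most that of $A_1$, and therefore
$$\int\operatorname{Tr}\Omega_z\,dz=\operatorname{Tr}\sigma\le\operatorname{rank}A_1 . \tag{2.5}$$

Apply this with $A_1=T_{00}$ and $A_2=T_{11}$. Every program for $U=\operatorname{diag}(1,z)$ lies in $L_z$, so $\omega(p(U))\le\operatorname{Tr}\Omega_z$. If $T_{00}$ is injective, then $L_z\ne0$ for at most $M$ values of $z$, and $\bar p=0$. Otherwise (2.5) and the convexity of $\omega$ give $\omega(\bar p)\le M-1$. In both cases
$$\boxed{\ \bar p\le1-1/M .\ } \tag{2.6}$$
Equality is attained by (2.2) with $n=1$. In particular, the VMC processor is optimal for every number of program qubits, which answers the question raised in [3].

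## III. Phase gates on qudits

We next consider $U=\operatorname{diag}(1,z_1,\dots,z_n)$ with $n=d-1$. We impose the phases one at a time, and raise the power of the odds operator at each step. This induction is in the spirit of the Laptev–Weidl argument for Lieb–Thirring inequalities [11]. The operators $\Gamma_i$ play the part of the cumulative distribution functions in Knothe's construction [12].

We need a sum rule for $\Gamma_i$. Let $\varphi$ be continuous and increasing on $[0,\|Y\|]$, and let $\Phi(x)=\int_0^x\varphi$. Write $\Gamma_i^{(k)}$ for the sum of the first $k$ terms of $\Gamma_i$. The operator $\Gamma_i^{(k)}+F_i$ is unitarily equivalent to $\Gamma_i^{(k+1)}$, so convexity of $\operatorname{Tr}\Phi$ gives
$$\operatorname{Tr}F_i\,\varphi(\Gamma_i^{(k)})\le\operatorname{Tr}\Phi(\Gamma_i^{(k+1)})-\operatorname{Tr}\Phi(\Gamma_i^{(k)}).$$
As $k\to\infty$, the left side tends to $\operatorname{Tr}F_i\varphi(\Gamma_i)$ by strong convergence. Averaging over $k$, we find
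$$\operatorname{Tr}F_i\,\varphi(\Gamma_i)\le\liminf_{k\to\infty}\frac1k\operatorname{Tr}\Phi(\Gamma_i^{(k)}). \tag{3.1}$$

Fix an integer $j\ge1$. Our second choice of $\xi$ is $\xi(z)=(1-S_z)^{-1/2}\Omega_z^{j/2}$. Then $Y(z)=\Omega_z^j$, and
$$I:=\int\operatorname{Tr}\Omega_z^{j+1}dz=\operatorname{Tr}\sigma=\operatorname{Tr}F_1Y^{1/j}.$$
The function $x^{1/j}$ is operator monotone, and $Y$ commutes with $Z$. Hence
$$\operatorname{Tr}(\Gamma_1^{(k)})^{1+1/j}\le\operatorname{Tr}\Gamma_1^{(k)}Y^{1/j}=kI .$$
Equations (2.4) and (3.1) now give
$$\operatorname{Tr}F_1\sigma^{1/j}\le\operatorname{Tr}F_1\Gamma_1^{1/j}\le\frac{j}{j+1}\,I . \tag{3.2}$$

Write $\|A\|_s=(\operatorname{Tr}|A|^s)^{1/s}$. Hölder's inequality $\|ABC\|_s\le\|A\|_{s_1}\|B\|_{s_2}\|C\|_{s_3}$ holds for all positive exponents with $1/s=1/s_1+1/s_2+1/s_3$. This includes $s<1$, by Horn's inequality for singular values [13]. Since $\sigma=G_1^\dagger\Omega G_1$, we can factor
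$$\sigma^{1+1/j}=\bigl(\sigma^{1/(2j)}G_1^\dagger\bigr)\,\Omega\,\bigl(G_1\sigma^{1/(2j)}\bigr).$$
With the exponents $2,j,2$ we have $s=j/(j+1)$, and so
$$I^{1+1/j}\le\|\Omega\|_j\operatorname{Tr}F_1\sigma^{1/j}.$$
Combining this with (3.2) yields
$$\int\operatorname{Tr}\Omega_z^{j+1}\,dz\le\Bigl(\frac j{j+1}\Bigr)^{j}\operatorname{Tr}\Omega^{j}. \tag{3.3}$$

Return to the processor. For given $z_1,\dots,z_j$, let
$$L^{(j)}=\{\xi\in\mathcal H_p:\ T_{kk}\xi=z_kT_{00}\xi\ \text{ for }k=1,\dots,j\}.$$
Let $\Omega^{(j)}$ be $\omega$ applied to the compression of $T_{00}^\dagger T_{00}$ to $L^{(j)}$. Denote by $I_j$ the average of $\operatorname{Tr}(\Omega^{(j)})^j$ over the phases.

Equation (2.5) gives $I_1\le M$. Applying (3.3) to the restrictions of $T_{00}$ and $T_{j+1,j+1}$ to $L^{(j)}$ gives $I_{j+1}\le[j/(j+1)]^jI_j$. Therefore
$$I_n\le M\prod_{j=1}^{n-1}\Bigl(\frac j{j+1}\Bigr)^j=\frac{n!}{n^n}\,M .$$
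Every program for $U$ lies in $L^{(n)}$, so $\omega(p(U))^n\le\operatorname{Tr}(\Omega^{(n)})^n$. Jensen's inequality then shows that every processor for qudit phase gates obeys
$$\boxed{\ M\ge\frac1{n!}\Bigl(\frac{n\bar p}{1-\bar p}\Bigr)^{n},\qquad n=d-1 .\ } \tag{3.4}$$
This is the lower bound in (1.1). It holds even if only the average probability of success is prescribed.

## IV. Arbitrary SU(2) rotations

A general operation on a qubit can be written as
$$U=|u\rangle\langle0|+z\,|v\rangle\langle1| ,$$
where $u$ is a unit vector and $v=v(u)$ is a unit vector orthogonal to it. Uniformly distributed $u$ and $z$ give the Haar measure. We first treat the dependence on $u$, and then the dependence on $z$.

If $U_{00}\ne0$, the vector $a$ in (2.1) lies in the range of $T_{00}$. Projecting $W$ onto this range therefore does not decrease $\bar p$, and we may assume that $r=\dim W\le M$.

Define $T_k\xi=T(|k\rangle\otimes\xi)$. For each $u$, let $L$ be the space of vectors $\xi$ with $T_0\xi\in u\otimes W$ and $T_1\xi\in v\otimes W$. Define $A_1,A_2:L\to W$ by
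$$T_0\xi=u\otimes A_1\xi,\qquad T_1\xi=v\otimes A_2\xi .$$
In the notation of Sec. II, $L_z$ is exactly the space of programs for $U$, so $\omega(p(U))=\|\Omega_z\|$. We shall bound the quantity
$$Q(u)=\|B_1^\dagger B_2\|_2^2=\operatorname{Tr}\,(B_1B_1^\dagger B_2B_2^\dagger)$$
from above and from below.

For the upper bound, note that $TT^\dagger=T_0T_0^\dagger+T_1T_1^\dagger<1$. The operator $\Pi=T_0T_0^\dagger+\frac12(1-TT^\dagger)$ on $\mathbb C^2\otimes W$ satisfies
$$0<\Pi<1,\qquad T_0T_0^\dagger\le\Pi,\qquad T_1T_1^\dagger\le1-\Pi .$$
With $H=\Pi^{-1}-1>0$, the last two inequalities become
$$T_0^\dagger(1+H)T_0\le1,\qquad T_1^\dagger(1+H^{-1})T_1\le1 .$$
Write $H_{uv}=\langle u|H|v\rangle$ for the blocks of $H$, which act on $W$. Restricting to $L$ gives $A_1^\dagger H_{uu}A_1\le D_1^2$ and $A_2^\dagger(H^{-1})_{vv}A_2\le D_2^2$. Equivalently,
$$B_1B_1^\dagger\le H_{uu}^{-1},\qquad B_2B_2^\dagger\le[(H^{-1})_{vv}]^{-1}=H_{vv}-H_{vu}H_{uu}^{-1}H_{uv},$$
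where $H_{uu}^{-1}$ means $(H_{uu})^{-1}$. It follows that
$$Q(u)\le c(u):=\operatorname{Tr}\,[H_{uu}^{-1}(H_{vv}-H_{vu}H_{uu}^{-1}H_{uv})].$$

The average of $c(u)$ does not depend on $H$. This is the Chern–Weil formula for the degree of a vector bundle on the Bloch sphere, and it can be checked directly. Consider the smooth function $\ln\det H_{uu}$ on the sphere. Along the great circle $u\cos t+e^{i\phi}v\sin t$, its second derivative at $t=0$ is
$$2\operatorname{Tr}\,[H_{uu}^{-1}(H_{vv}-H_{uu})]-\operatorname{Tr}\bigl\{[H_{uu}^{-1}(e^{i\phi}H_{uv}+e^{-i\phi}H_{vu})]^2\bigr\}.$$
The sum over the orthogonal directions $\phi=0$ and $\phi=\pi/2$ equals $4[c(u)-r]$. This sum is a constant multiple of the Laplacian of the function, so its average vanishes. Thus
$$\int Q(u)\,du\le r\le M . \tag{4.1}$$

For the lower bound we fix $u$ and show that
$$Q(u)\ge\frac92\Bigl(\int\|\Omega_z\|\,dz\Bigr)^3 . \tag{4.2}$$
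The minors of $A_2-zA_1$ are polynomials in $z$. Hence $L_z$ is nonzero either for finitely many $z$, in which case (4.2) is trivial, or for all $z$.

In the latter case we make our third choice of $\xi$. Take $m=1$, and let $\xi(z)\in L_z$ be a measurably chosen eigenvector of $S_z$ with the largest eigenvalue, normalized so that $Y(z)=1$. Then
$$\operatorname{Tr}\sigma=\int\|\Omega_z\|\,dz,\qquad\operatorname{Tr}F_1=\operatorname{Tr}F_2=1 .$$
Define
$$\alpha=1-\sqrt{1-\Gamma_1},\qquad\beta=1-\sqrt{1-\Gamma_2}.$$
For $\varphi(x)=1-\sqrt{1-x}$ we have $\Phi(x)\le x\Phi(1)=x/3$ on $[0,1]$. Since $\operatorname{Tr}\Gamma_i^{(k)}=k$, the sum rule (3.1) gives
$$\operatorname{Tr}F_1\alpha\le\tfrac13,\qquad\operatorname{Tr}F_2\beta\le\tfrac13 . \tag{4.3}$$
With $\operatorname{Re}A=(A+A^\dagger)/2$, the identity (2.4) becomes
$$\sigma=1-(1-\alpha)^2-(1-\beta)^2=2\operatorname{Re}(\beta\alpha)-(1-\alpha-\beta)^2\le2\operatorname{Re}(\beta\alpha). \tag{4.4}$$

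The operators $\alpha$ and $\beta$ need not commute, so we use a known property of principal fractional powers (see, e.g., [14]). If $A$ is bounded, $\operatorname{Re}A$ is invertible and $\operatorname{Re}A\ge P\ge0$, then
$$\operatorname{Re}(A^s)\ge P^s\qquad(0<s<1). \tag{4.5}$$
Indeed, this follows from the representation
$$A^s=\frac{\sin\pi s}{\pi}\int_0^\infty t^{s-1}\,[1-t(t+A)^{-1}]\,dt$$
and the inequalities $\operatorname{Re}[(t+A)^{-1}]\le(t+\operatorname{Re}A)^{-1}\le(t+P)^{-1}$.

Add a number $\delta>0$ to both $\alpha$ and $\beta$, keeping the same symbols. The bounds in (4.3) become $\frac13+\delta$, and (4.4) gives $\operatorname{Re}(\beta\alpha)\ge\sigma/2+\delta^2$. By the polar decomposition of $\alpha^{1/2}\beta^{1/2}$, there is a unitary $V$ such that
$$\Lambda:=(\beta\alpha)^{1/2}=\alpha^{-1/2}(\alpha^{1/2}\beta\alpha^{1/2})^{1/2}\alpha^{1/2}=\beta^{1/2}V\alpha^{1/2}.$$
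By (4.5), $\operatorname{Re}\Lambda\ge(\sigma/2)^{1/2}$. The matrix $E=R\Lambda R^\dagger$, acting on the range of $R$, therefore satisfies $\operatorname{Re}E\ge2^{-1/2}(RR^\dagger)^{3/2}>0$. A second use of (4.5) gives
$$2^{-1/3}\operatorname{Tr}\sigma\le\operatorname{Re}\operatorname{Tr}E^{2/3}\le\sum_i|\lambda_i|^{2/3},$$
where the $\lambda_i$ are the eigenvalues of $E$.

Since $R=B_2G_2=B_1G_1$, the $\lambda_i$ are also the nonzero eigenvalues of
$$(G_2\beta^{1/2}V)\,(\alpha^{1/2}G_1^\dagger)\,(B_1^\dagger B_2).$$
Weyl's inequality states that $\sum_i|\lambda_i(A)|^s\le\|A\|_s^s$ for every $s>0$ [13]. Together with Hölder's inequality for the exponents $2,2,2$, it gives
$$2^{-1/3}\operatorname{Tr}\sigma\le\bigl[(\tfrac13+\delta)\,Q(u)^{1/2}\bigr]^{2/3}.$$
Cubing and letting $\delta\to0$ proves (4.2).

We now average (4.2) over $u$, and use (4.1) and Jensen's inequality. Every processor for SU(2) rotations obeys
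$$\boxed{\ M\ge\frac92\Bigl(\frac{\bar p}{1-\bar p}\Bigr)^3 .\ } \tag{4.6}$$
This is the lower bound in (1.1) for $n=3$, and it shows that $M_{\min}(p)\sim9/[2(1-p)^3]$ as $p\to1$. For qubits it proves the conjecture of [6], fixes the constant, and requires no covariance of the processor.

As an example, take a failure probability of $10^{-4}$, so that $\omega=9999$. Equations (4.6) and (2.2) give
$$4.498\times10^{12}<M_{\min}\le\binom{30000}{3}<4.500\times10^{12}.$$
Both numbers lie between $2^{42}$ and $2^{43}$, so exactly 43 program qubits are necessary and sufficient. The conditional loops of [4] need up to 33 rounds, or 66 adaptively prepared qubits, for the same failure probability.

## V. SU($d$) rotations of qudits

For large $d$, a program consisting of a moderate number of qudits has a small probability of success. We now find the optimal program length in this regime.

Suppose that $p(U)\ge p$ for all $U$, where $\ell=\ln(1/p)\ge9$. We build a positive matrix on $\mathcal H_p$ that has a large eigenvalue for every $U$, and then bound its exponential moments. The second step follows the integration-by-parts approach to matrix concentration [15,16], with an estimate that treats rows and columns unequally.

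Put $q=p\ell$, and define
$$C=\frac1d\sum_{jk}T_{jk}^\dagger T_{jk},\qquad T'_{jk}=T_{jk}(1+C/q)^{-1/2},\qquad X(U)=\frac1d\sum_{jk}\overline{U_{jk}}\;T'_{jk}.$$
The partial trace of $TT^\dagger\le1$ and the definition of $C$ give
$$\frac1d\sum_{jk}T'_{jk}T_{jk}'^{\dagger}\le1,\qquad\frac1d\sum_{jk}T_{jk}'^{\dagger}T'_{jk}\le q . \tag{5.1}$$
Let $\xi$ be the best unit program for $U$. By (2.1), $\langle\xi|C|\xi\rangle=p(U)$, and $X(U)$ maps $(1+C/q)^{1/2}\xi$ to $a$. Hence $J=X^\dagger X$ satisfies
$$\|J(U)\|\ge\frac{p(U)}{1+p(U)/q}\ge p\,(1-1/\ell)\qquad\text{for all }U. \tag{5.2}$$

Let $\{\tau_\mu\}$ be a Hermitian orthonormal basis of the $d\times d$ matrices, so that $\sum_\mu\tau_\mu^2=d$. Let $\partial_\mu$ be the derivative along $e^{it\tau_\mu}U$, and write $X_\mu=\partial_\mu X$. Then $\sum_\mu\partial_\mu^2X=-dX$. The matrices $i\tau_\mu U$ also form an orthonormal basis, so (5.1) gives
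$$\sum_\mu X_\mu X_\mu^\dagger\le\frac1d,\qquad\sum_\mu X_\mu^\dagger X_\mu\le\frac qd . \tag{5.3}$$

Define $\zeta(\theta)=\int\operatorname{Tr}e^{\theta J(U)}dU$, and take $\theta>0$. Let $y_i$ and $f_i$ be the eigenvalues and orthonormal eigenvectors of $J(U)$. Put
$$w_i=e^{\theta y_i},\qquad \gamma_{ik}=\frac{w_i-w_k}{y_i-y_k},$$
with $\gamma_{ik}=\theta w_i$ when $y_i=y_k$. The Haar integral of $\sum_\mu\partial_\mu^2\operatorname{Tr}e^{\theta J}$ vanishes. We expand the second derivatives and use $\sum_\mu\partial_\mu^2J=-2dJ+2\sum_\mu X_\mu^\dagger X_\mu$. This gives
$$2d\,\zeta'\le\frac{2q}d\,\zeta+\int\sum_{\mu,i,k}\gamma_{ik}\,|(\partial_\mu J)_{ik}|^2\,dU . \tag{5.4}$$

To estimate the last term, let $e_i=Xf_i/\sqrt{y_i}$, with $e_i=0$ if $y_i=0$, and set $x^\mu_{ik}=\langle e_i|X_\mu|f_k\rangle$. Then
$$(\partial_\mu J)_{ik}=\sqrt{y_i}\,x^\mu_{ik}+\sqrt{y_k}\;\overline{x^\mu_{ki}} .$$
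The nonzero $e_i$ are orthonormal, so (5.3) implies
$$\sum_{\mu,k}|x^\mu_{ik}|^2\le\frac1d,\qquad\sum_{\mu,i}|x^\mu_{ik}|^2\le\frac qd . \tag{5.5}$$

Set $b=\ell-2\ln\ell$, $\eta=be^{-b}$ and $h_k=e^b(y_k+b/\theta)w_k$. Consider a pair with $\delta=\theta(y_i-y_k)\ge0$. If $\delta\ge b$, then $\gamma_{ik}\le\theta w_i/b$. If $\delta<b$, then $y_i\le y_k+b/\theta$ and $\gamma_{ik}=\theta w_k(e^\delta-1)/\delta\le\theta w_ke^b/b$. In both cases $\gamma_{ik}\le\theta w_i$ as well. Therefore
$$\gamma_{ik}\,y_i\le\frac\theta b\,(y_iw_i+h_k),\qquad\gamma_{ik}\,y_k\le\frac\theta b\,\eta\,h_i .$$
Using $|s+t|^2\le(1+\eta)(|s|^2+|t|^2/\eta)$, we obtain
$$\gamma_{ik}|(\partial_\mu J)_{ik}|^2\le(1+\eta)\frac\theta b\Bigl[(y_iw_i+h_k)|x^\mu_{ik}|^2+(y_kw_k+h_i)|x^\mu_{ki}|^2\Bigr].$$
Both sides are symmetric in $i$ and $k$, so this holds for all pairs.

We sum with the help of (5.5) and substitute in (5.4). Since $\int\sum_kh_k\,dU=e^b(\zeta'+b\zeta/\theta)$, the result is
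$$(d^2-\kappa\theta)\,\zeta'\le\nu\,\zeta,\qquad\kappa=\frac{(1+\eta)(1+qe^b)}{b},\qquad\nu=q+(1+\eta)\,qe^b . \tag{5.6}$$
Our choices give $qe^b=1/\ell$. For $\ell\ge9$ they also give $q\le1/\ell$ and $\eta\le\ell^3e^{-\ell}\le1/\ell$. Hence
$$\nu\le3/\ell,\qquad b\,(1-1/\ell)^2\le1/\kappa\le\ell .$$

Integrate (5.6) from $\zeta(0)=M$ up to $\theta=d^2(1-1/\ell)/\kappa$. This gives $\ln\zeta(\theta)\le\ln M+3\ln\ell$. On the other hand, (5.2) gives
$$\ln\zeta(\theta)\ge\theta p\,(1-1/\ell)\ge pd^2\,b\,(1-1/\ell)^4\ge pd^2(b-4).$$
We conclude that, for every $d$ and every $p\le e^{-9}$,
$$\boxed{\ \ln M\ge pd^2\Bigl(\ln\frac1p-2\ln\ln\frac1p-4\Bigr)-3\ln\ln\frac1p .\ } \tag{5.7}$$

The processor (2.2) with $n=d^2-1$ and $N=\lceil n\omega(p)\rceil$ has
$$\ln M\le N\ln\frac{e(N+n)}N\le\Bigl(\frac{pd^2}{1-p}+1\Bigr)(\ell+1).$$
The two bounds match to leading order:
$$\ln M_{\min}(p)=(1+o(1))\,pd^2\ln(1/p)\qquad\text{as }p\to0\text{ and }pd^2\to\infty . \tag{5.8}$$

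The bound is also sharp for the shortest programs. Suppose that the register consists of $2K$ qudits, and let $d\to\infty$ with $\ln K=o(\ln d)$. This includes fixed $K$. For any fixed $\epsilon>0$, reaching $p=(1+\epsilon)K/d^2$ would require, by (5.7), $\ln M\ge(1+\epsilon-o(1))\,2K\ln d$. This contradicts $M=d^{2K}$. The processor (2.2) with $N=K$ fits into the register, so the optimal worst-case probability is
$$p_{\rm opt}=(1+o(1))\,K/d^2 . \tag{5.9}$$
To leading order this equals the value $1-(1-1/d^2)^K$ that the conditional loops of [4] reach with feedback.

## VI. Conclusions

We have derived lower bounds on the program register that hold for every probabilistic processor and every encoding, including mixed and discontinuous ones. The optimal probability for U(1) rotations is exactly $1-1/M$. For qudit phase gates and for SU(2), we have found the minimal program dimension up to a factor $1+O(1-p)$, for both the worst-case and the average probability. For SU($d$) at small $p$, we have found the minimal program length to leading order.

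Two questions are not settled here. The first is whether (1.1) also holds for SU($d$) with $d\ge3$ and $n=d^2-1$. Our proof for qubits uses the fact that the Bloch sphere has one complex dimension, and we have not extended that step. The second is whether the processors (2.2) are exactly optimal at finite $N$ when $n\ge2$.

## References

[1] M. A. Nielsen and I. L. Chuang, Phys. Rev. Lett. **79**, 321 (1997).

[2] M. Ziman and V. Bužek, *Universality and optimality of programmable quantum processors*, arXiv:quant-ph/0612218.

[3] G. Vidal, L. Masanes and J. I. Cirac, Phys. Rev. Lett. **88**, 047905 (2002).

[4] M. Hillery, M. Ziman and V. Bužek, *Improving performance of probabilistic programmable quantum processors*, arXiv:quant-ph/0311170.

[5] S. Ishizaka and T. Hiroshima, Phys. Rev. Lett. **101**, 240501 (2008); Phys. Rev. A **79**, 042306 (2009).

[6] M. Sedlák, A. Bisio and M. Ziman, Phys. Rev. Lett. **122**, 170502 (2019).

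[7] M. Sedlák and M. Ziman, *Probabilistic storage and retrieval of qubit phase gates*, arXiv:2008.09555.

[8] A. M. Kubicki, C. Palazuelos and D. Pérez-García, Phys. Rev. Lett. **122**, 080505 (2019).

[9] Y. Yang, R. Renner and G. Chiribella, Phys. Rev. Lett. **125**, 210501 (2020).

[10] Y. Hashimoto, S. Yoshida and M. Murao, *Barycentric programming: Classical realization of programs for universal quantum processors*, arXiv:2611.02441.

[11] A. Laptev and T. Weidl, Acta Math. **184**, 87 (2000).

[12] H. Knothe, Michigan Math. J. **4**, 39 (1957).

[13] R. A. Horn and C. R. Johnson, *Topics in Matrix Analysis* (Cambridge University Press, 1991), Sec. 3.3.

[14] Y. Bedrani, F. Kittaneh and M. Sababheh, Positivity **25**, 1601 (2021).

[15] L. Mackey, M. I. Jordan, R. Y. Chen, B. Farrell and J. A. Tropp, *Matrix concentration inequalities via the method of exchangeable pairs*, arXiv:1201.6002.

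[16] D. Huang and J. A. Tropp, *Nonlinear matrix concentration via semigroup methods*, arXiv:2006.16562.
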